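\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A short proof of sub-convexity for Rankin--Selberg $L$-functions in both levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ and $g$ be holomorphic or Maass cuspidal newforms of distinct prime levels $p$ and $q$ and trivial nebentypus. We give a short proof that
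$$
L\left(\tfrac12+it,f\times g\right)\ll_\epsilon \frac{(pq)^{1/2+\epsilon}}{\max\{p,q\}^{1/21}},
$$
with polynomial dependence on $t$ and on the parameters at infinity. This contains Raju's theorem, which has the exponent $1/64$. The proof averages a product of two cusp forms down to level one. It bounds the $L^2$-norm of the result using the Cauchy--Schwarz inequality and the standard bound for Hecke operators.
\end{abstract}
\maketitle

\section{Introduction}

An automorphic $L$-function of analytic conductor $Q$ is $O(Q^{1/4+\epsilon})$ on the critical line. This is the convexity bound, and the sub-convexity problem asks for a smaller exponent. We study it for the Rankin--Selberg convolution of two $GL(2)$ forms whose levels both vary. Our aim is to prove the main theorem of Raju \cite{Raju} with as little machinery as possible.

We first fix notation. Let $f$ and $g$ be cuspidal newforms for $\Gamma_0(p)$ and $\Gamma_0(q)$ with trivial nebentypus, where $p\ne q$ are primes. Their normalized Hecke eigenvalues $\lambda_f(n)$ and $\lambda_g(n)$ are real. Put $\mu_f=k$ if $f$ is holomorphic of weight $k$, and $\mu_f=1+|r|$ if $f$ is a Maass form with eigenvalue $\frac14+r^2$. The $L$-function
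$$
L(f\times g,s)=(1-p^{-2s})(1-q^{-2s})\,\zeta(2s)\sum_{n\ge1}\frac{\lambda_f(n)\lambda_g(n)}{n^s}
$$
is entire and has conductor $(pq)^2$, so its convexity bound is $(pq)^{1/2+\epsilon}$. Let $\tau$ be the divisor function. Fix $\theta\in[0,\frac14]$ such that $|\lambda_h(n)|\le\tau(n)n^\theta$ for every cuspidal newform $h$ of any level and trivial nebentypus. The value $\theta=1/4$ is classical \cite{GJ78}, and $\theta=7/64$ is due to Kim and Sarnak \cite{KS}.

When one form is fixed, sub-convexity goes back to Kowalski, Michel and VanderKam \cite{KMV}, Michel \cite{Mi}, and Harcos and Michel \cite{HaM}. They used amplified moments and shifted convolution sums. Venkatesh \cite{Ve} and Michel and Venkatesh \cite{MV} developed an approach through periods, which Zacharias \cite{Za} and Humphries and Yang \cite{HY} made explicit. A delta method proof that allows any nebentypus is given in \cite{AKKLLY}.

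When both levels vary, Holowinsky and Munshi \cite{HoM} and Ye \cite{Ye} obtained bounds under assumptions of holomorphy or on the relative size of the levels. Raju \cite{Raju} saved $\max\{p,q\}^{1/64}$ for all non-exceptional $f$ and $g$, that is, excluding only Maass forms of eigenvalue below $\frac14$. His proof uses two circle methods, repeated Voronoi summation, and a new estimate for shifted convolution sums. Hu, Michel and Nelson \cite{HMN} extended the period method to two varying forms, and even to joint ramification, with an unspecified exponent and bounded parameters at infinity. Miao \cite{Miao} obtained explicit exponents along the same lines. These last two works rely on a regularized Plancherel formula or spectral reciprocity, on the triple product formula, and on estimates for local integrals of test vectors.

None of these tools is needed for the following theorem.

\begin{theorem}\label{main}
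Let $f$ and $g$ be as above, and put
$$
\delta=\frac{(1-2\theta)^2}{14-12\theta}.
$$
Then for $\operatorname{Re}s=\frac12$ and every $\epsilon>0$,
$$
L(f\times g,s)\ll_\epsilon (|s|\mu_f\mu_g)^{15}\,\frac{(pq)^{1/2+\epsilon}}{\max\{p,q\}^{\delta}}.
$$
\end{theorem}

\begin{remark}
The value $\theta=1/4$ already gives $\delta=1/44$, and hence \cite[Theorem 1.1]{Raju}. The value $\theta=7/64$ gives $\delta=625/12992>1/21$. Exceptional forms are allowed.
\end{remark}

The saving comes from an estimate in which no $L$-function appears. Let $\pi_f$ be the space of smooth vectors in the representation of $PSL_2(\R)$ generated by $f$. Write $\phi_q$ for the dilate of $\phi$ by $q$, the analogue of $f(qz)$, and $\Tr$ for the average down to level one. These and the Sobolev norm $\Sob_3$ are defined in Section \ref{review}.

\begin{theorem}\label{trace}
For $\phi\in\pi_f$ and $\psi\in\pi_g$, the function $\Phi=\Tr(\phi_q\overline{\psi_p})$ satisfies
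$$
\|\Phi\|_{L^2}\ll_\epsilon \frac{(pq\mu_f\mu_g)^\epsilon}{\max\{p,q\}^{\delta}}\,\Sob_3(\phi)\Sob_3(\psi).
$$
\end{theorem}

Raju's sharper bound for fixed $p$ \cite[Theorem 1.3]{Raju} needs no separate argument.

\begin{corollary}
For $\operatorname{Re}s=\frac12$ we have $L(f\times g,s)\ll_\epsilon (p|s|\mu_f\mu_g)^{15}\,q^{\frac12-\frac{1-2\theta}{27+28\theta}+\epsilon}$.
\end{corollary}

\begin{proof}
For $0\le\theta\le\frac14$ we have $(1-2\theta)(27+28\theta)\ge17>14-12\theta$, so $\delta>\frac{1-2\theta}{27+28\theta}$.
\end{proof}

We have not optimized $\delta$. When one form is fixed and tempered, \cite{Za} gives the better exponent $25/384$.

The closest earlier argument is that of Venkatesh \cite[\S4]{Ve}, as developed in \cite{MV} and \cite{HMN}. The mechanism of Section \ref{correlations} is his: remove one form by Cauchy--Schwarz, regroup the remaining four factors, and apply mixing, with an amplifier to handle the constant function. The amplifier is a variant of that of Duke, Friedlander and Iwaniec \cite{DFI94}. Our use of the Kirillov model and Sobolev norms follows \cite{Ve} and Blomer and Harcos \cite{BH}. Averaging down to level one is familiar from mass equidistribution in the level aspect \cite{KMV,Ne}.

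Three choices make the proof short.
\begin{enumerate}
\item We pair $\Phi$ with itself and not with an Eisenstein series. Since $\Phi$ is bounded, nothing has to be regularized or truncated.
\item The dependence on the smaller level is controlled by one pointwise bound for $\Tr|\phi|^2$. This takes the place of the triple product formula and its local estimates.
\item The sums in the approximate functional equation are exactly constant terms of $\Phi$. So no archimedean zeta integral has to be bounded from below.
\end{enumerate}

Section \ref{review} states the standard facts that we quote, and reduces Theorem \ref{main} to a bound for a smooth sum. Section \ref{initial} expresses this sum through $\Phi$, and Section \ref{outline} outlines the rest. The pointwise bounds are in Section \ref{pointwise}. We prove Theorem \ref{trace} in Section \ref{correlations} and Theorem \ref{main} in Section \ref{final}. Both theorems are symmetric in the two forms, so \emph{we assume $p<q$ from now on}.

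\section{Review of automorphic forms}\label{review}

\subsection{Traces and Hecke operators}

Let $G=GL_2^+(\R)/\R^\times\cong PSL_2(\R)$, let $K$ be the image of $SO(2)$, and put $[x,y]=\smat yx01$. In the coordinates $z=[x,y]k$, Haar measure is $y^{-2}\,dx\,dy\,dk$. A function on $G$ has \emph{level $M$} if it is left invariant under $\Gamma_0(M)$. This group has index $\nu(M)=M\prod_{\ell\mid M}(1+1/\ell)$ in $SL_2(\Z)$, where $\ell$ runs over primes.

Inner products and norms refer to the invariant \emph{probability} measure on $\Gamma_0(M)\backslash G$, so they do not change when $M$ is replaced by a multiple. If $F$ has level $M$, then the dilate
$$
F_m(z)=F([0,m]z)
$$
has level $Mm$. The trace
$$
\Tr F(z)=\frac1{\nu(M)}\sum_{\gamma\in\Gamma_0(M)\backslash SL_2(\Z)}F(\gamma z)
$$
is the orthogonal projection of $F$ to level one.

If $F$ has level $Mp$ with $p\nmid M$, let $\Tr_pF$ be its orthogonal projection to level $M$. This is the average of $F(\gamma z)$ over any $p+1$ matrices $\gamma\in\Gamma_0(M)$ whose bottom rows are distinct in $\mathbb P^1(\Z/p\Z)$. We have
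\begin{equation}\label{commute}
\Tr_p(F_m)=(\Tr_pF)_m\qquad(p\nmid m).
\end{equation}
Indeed, take the $\gamma$ in $\Gamma_0(Mm)$. Their conjugates $[0,m]\gamma[0,m]^{-1}$ lie in $\Gamma_0(M)$, and the bottom rows remain distinct. We define $\Tr_q$ in the same way. In level $pq$ we have $\Tr=\Tr_q\Tr_p=\Tr_p\Tr_q$.

For $(n,M)=1$ the Hecke operators
$$
T_nF(z)=\frac1{\sqrt n}\sum_{ad=n}\ \sum_{b\bmod d}F\left(\smat ab0d z\right)
$$
are self-adjoint on $L^2(\Gamma_0(M)\backslash G)$. They satisfy $T_mT_n=\sum_{d\mid(m,n)}T_{mn/d^2}$, and $T_n$ commutes with dilation by integers prime to $n$. The orthogonal complement of the constants decomposes into cusp forms and unitary Eisenstein series \cite{GJ79}. On the latter, the eigenvalues of $T_n$ are at most $\tau(n)$ in absolute value. Hence
\begin{equation}\label{hecke}
\|T_nF\|\le\tau(n)n^\theta\|F\|\qquad\text{if }\ip F1=0.
\end{equation}
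We use this in the following well-known form.

\begin{lemma}\label{mixing}
Let $F,H\in L^2(\Gamma_0(M)\backslash G)$ and $(m,M)=1$. Then
$$
\left|\ip{F_m}H-\ip F1\ip1H\right|\le\tau(m)^2m^{\theta-1/2}\|F\|\,\|H\|.
$$
\end{lemma}

\begin{proof}
The matrices in $T_m$ with $\gcd(a,b,d)=1$ represent $\Gamma_0(M)\backslash\Gamma_0(M)[0,m]\Gamma_0(M)$; see \cite[\S3.3]{Sh}. So they contribute to $\sqrt m\,T_mF(z)$ the sum of $F_m(\gamma z)$ over the $\nu(m)$ cosets $\gamma\in\Gamma_0(Mm)\backslash\Gamma_0(M)$. Sorting the matrices in $T_n$ by the gcd of their entries gives
\begin{equation}\label{TtoD}
\sqrt n\,\ip{T_nF}H=\sum_{d^2m=n}\nu(m)\ip{F_m}H.
\end{equation}
By M\"obius inversion,
\begin{equation}\label{DtoT}
\nu(m)\ip{F_m}H=\sum_{d^2n=m}\mu(d)\sqrt n\,\ip{T_nF}H.
\end{equation}
Apply \eqref{DtoT} to $F-\ip F1$, and use \eqref{hecke} and $\nu(m)\ge m$.
\end{proof}

\subsection{Fourier expansions}

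Lift $f$ to $\Gamma_0(p)\backslash G$, and let $\pi_f$ be the space of smooth vectors in the closed span of its right translates. Each $\phi\in\pi_f$ satisfies $T_n\phi=\lambda_f(n)\phi$ for $p\nmid n$, and has an expansion
\begin{equation}\label{fourier}
\phi([x,y])=\sum_{n\ne0}\frac{\lambda_f(|n|)}{\sqrt{|n|}}\,W_\phi(ny)\,e^{2\pi inx}.
\end{equation}
Let $X_+=\smat0100$, $X_-=\smat0010$ and $X_0=\frac12\smat100{-1}$ act on functions on $G$ by differentiation on the right. The letter $D$ always denotes a monomial in these three operators. We quote three properties of the Kirillov model $\phi\mapsto W_\phi$. They concern only the representation of $G$, and not the level; see \cite[\S\S4.2--4.4]{CPS} and \cite[\S2.1]{BH}.
\begin{enumerate}
\item[(K1)] The norm $\|W_\phi\|^2=\int_{\R^\times}|W_\phi(v)|^2\,dv/|v|$ is invariant under right translation of $\phi$.
\item[(K2)] Every function in $C_c^\infty(0,\infty)$ equals $W_\phi$ for some $\phi\in\pi_f$.
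\item[(K3)] On $W_\phi$, the operator $X_+$ acts as $2\pi iv$ and $X_0$ acts as $v\frac d{dv}$. The Casimir operator $X_0^2-X_0+X_+X_-$ acts as a scalar of size $O(\mu_f^2)$.
\end{enumerate}
Put $\Sob_j(\phi)=\sum_{\deg D\le j}\|W_{D\phi}\|$. Solving (K3) for $X_-$ shows that
\begin{equation}\label{bump}
\Sob_j(\phi)\ll_j\mu_f^{2j}\|W_\phi\|_{C^{2j}}\qquad\text{if $W_\phi$ is supported in }[\tfrac13,3].
\end{equation}
We also need the Rankin--Selberg bound (\cite[Proposition 19.6]{DFI02}, \cite[(2.28)]{HaM})
\begin{equation}\label{RS}
\sum_{n\le X}\lambda_f(n)^2\ll_\epsilon(p\mu_fX)^\epsilon X.
\end{equation}

For squarefree $M$ and $d\mid M$, an Atkin--Lehner matrix of level $M$ is a matrix $w_d=\smat{da}b{Mc}{de}$ of determinant $d$ with $a,b,c,e\in\Z$. We write $F\circ w_d$ for $z\mapsto F(w_dz)$. By newform theory (\cite{AL}, \cite[Appendix A]{KMV}) there is a sign $\eta_f=\pm1$ such that
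\begin{equation}\label{AL1}
\phi\circ w_p=\eta_f\phi\quad(\phi\in\pi_f),\qquad\lambda_f(pn)=-\eta_f\,p^{-1/2}\lambda_f(n)\quad(n\ge1).
\end{equation}
Now take $M=pq$. Then $w_p$ and $[0,q]w_p[0,q]^{-1}$ are also Atkin--Lehner matrices of level $p$, and $[0,q]w_q\in q\,\Gamma_0(p)$. Therefore
\begin{equation}\label{AL2}
\phi_q\circ w_p=\eta_f\phi_q,\qquad\phi_q\circ w_q=\phi.
\end{equation}
We may take $w_{pq}=w_pw_q$. All of this holds for $g$ too, with $p$ and $q$ interchanged.

\subsection{Approximate functional equation}

Define $\beta(n)$ by $L(f\times g,s)=\zeta(2s)\sum_n\beta(n)n^{-s}$. For $N>0$ and a smooth function $U$ supported in $[\frac12,2]$, put
\begin{equation}\label{SN}
S(N)=\sum_n\beta(n)U\left(\frac nN\right)=\sum_{c\mid pq}\mu(c)\sum_n\lambda_f(n)\lambda_g(n)U\left(\frac{c^2n}N\right).
\end{equation}

\begin{proposition}\label{mainprop}
We have
$$
S(N)\ll_\epsilon(\mu_f\mu_g)^{11}\|U\|_{C^{10}}\left(1+\frac N{pq}\right)\sqrt{Npq}\;q^{-\delta+\epsilon}.
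$$
\end{proposition}

Let us check that this implies Theorem \ref{main}. By \cite[Theorem 5.3 and Proposition 5.4]{IK}, on the critical line we have $|L(f\times g,s)|\le|\Sigma(s)|+|\Sigma(1-s)|$, where
$$
\Sigma(s)=\sum_{m,n\ge1}\frac{\beta(n)}{(m^2n)^s}V_s\left(\frac{m^2n}{pq}\right),\qquad y^jV_s^{(j)}(y)\ll_j\frac{(|s|\mu_f\mu_g)^4}{(1+y)^2}.
$$
The bound for $V_s$ requires that the arguments $s+\kappa_i$ of the four gamma factors have real parts bounded below by a positive constant. These real parts are at least $\frac12$ for non-exceptional forms, and at least $\frac12-\frac7{32}$ in general by \cite{KS}.

Fix a smooth $\rho$ supported in $[\frac12,2]$ with $\sum_{N=1,2,4,\dots}\rho(x/N)=1$ for $x\ge1$. The part of $\Sigma(s)$ with given $m$ and $N$ is $(m^2N)^{-s}S(N)$, with
$$
U(v)=\rho(v)v^{-s}V_s\left(\frac{m^2Nv}{pq}\right),\qquad\|U\|_{C^{10}}\ll\frac{|s|^{14}(\mu_f\mu_g)^4}{(1+m^2N/pq)^2}.
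$$
So Proposition \ref{mainprop} gives
$$
\Sigma(s)\ll_\epsilon(|s|\mu_f\mu_g)^{15}\sqrt{pq}\;q^{-\delta+\epsilon}\sum_{m\ge1}\ \sum_{N=1,2,4,\dots}\frac1{m(1+m^2N/pq)}.
$$
The double sum is $O(\log^2pq)$, and Theorem \ref{main} follows.

\section{Initial steps: passing to level one}\label{initial}

Write $C(F;y)=\int_0^1F([x,y])\,dx$ for the constant term of $F$.

\begin{lemma}\label{cusps}
If $F$ is continuous and has squarefree level $M$, then
$$
\nu(M)\,C(\Tr F;y)=\sum_{d\mid M}d\,C(F\circ w_d;y/d).
$$
\end{lemma}

\begin{proof}
Consider the matrices $w_d[0,d]^{-1}[j,1]\in SL_2(\Z)$ with $d\mid M$ and $0\le j<d$. As a point of the projective line, the bottom row of such a matrix is $(1:j)$ modulo $d$ and $(0:1)$ modulo $M/d$. So these matrices represent $\Gamma_0(M)\backslash SL_2(\Z)\cong\mathbb P^1(\Z/M\Z)$. We have
$$
[0,d]^{-1}[j,1][x,y]=\left[\frac{x+j}d,\frac yd\right].
$$
Summing over $j$ and integrating over $0\le x\le1$ gives the term $d\,C(F\circ w_d;y/d)$.
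\end{proof}

Using (K2), choose $\phi\in\pi_f$ and $\psi\in\pi_g$ with
\begin{equation}\label{choice}
W_\phi(v)=vU(v),\qquad W_\psi(v)=U_0(v).
\end{equation}
Here $U_0$ is a fixed smooth function, supported in $[\frac13,3]$ and equal to $1$ on $[\frac12,2]$.

\begin{lemma}\label{constant}
With this choice, $\Phi=\Tr(\phi_q\overline{\psi_p})$ satisfies
$$
\nu(pq)\,C\left(\Phi;\frac{pq}N\right)=\eta_f\eta_g\,\frac{pq}N\,S(N).
$$
\end{lemma}

\begin{proof}
Let $\eta$ be the multiplicative function on the divisors of $pq$ with $\eta(p)=\eta_f$ and $\eta(q)=\eta_g$. Write $pq=cd$ and $c=c_1c_2$, with $c_1\mid p$ and $c_2\mid q$. By \eqref{AL1} and \eqref{AL2},
$$
(\phi_q\overline{\psi_p})\circ w_d=\eta(d)\,\phi_{c_2}\overline{\psi_{c_1}}.
$$
The frequencies common to $\phi_{c_2}$ and $\psi_{c_1}$ are multiples $cn$ of $c$. So \eqref{fourier} and \eqref{AL1} give
\begin{align*}
C\left(\phi_{c_2}\overline{\psi_{c_1}};\frac cN\right)&=\sum_{n\ge1}\frac{\lambda_f(c_1n)\lambda_g(c_2n)}{n\sqrt c}\cdot\frac{c^2n}N\,U\left(\frac{c^2n}N\right)\\
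&=\mu(c)\eta(c)\,\frac cN\sum_{n\ge1}\lambda_f(n)\lambda_g(n)U\left(\frac{c^2n}N\right).
\end{align*}
Multiply by $d\,\eta(d)$, sum over $d\mid pq$, and compare with Lemma \ref{cusps} and \eqref{SN}.
\end{proof}

\section{Outline of proof}\label{outline}

This section is only a guide. In it we take $\theta=0$ and ignore powers $q^\epsilon$ and the parameters at infinity.

By Lemma \ref{constant}, $S(N)/N$ is essentially an average of $\Phi$ at height $y=pq/N$. Sobolev's inequality bounds $\Phi$ at that height by $\sqrt y$ times the $L^2$-norms of a few of its derivatives. These derivatives have the same shape as $\Phi$. So in effect $S(N)\ll\sqrt{Npq}\,\|\Phi\|$, and the easy estimate $\|\Phi\|\ll1$ is the convexity bound.

To do better, write $\|\Phi\|^2=\ip u{\psi_p}$ with $u=\phi_q\overline\Phi$. Dilation by the large prime $q$ makes the two factors of $u$ nearly independent, so that
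$$
\ip{u_m}u\approx\ip{\phi_m}\phi\,\overline{\ip{\Phi_m}\Phi}\ll m^{-1}\|\Phi\|^2
$$
for $m$ up to a small power of $q$. For a Hecke eigenfunction such as $\psi_p$, these correlations decay only like $m^{-1/2}$. Hence $u$ is nearly orthogonal to $\psi_p$, and the amplifier makes this quantitative.

\section{Pointwise bounds}\label{pointwise}

\begin{lemma}\label{sobolev}
\textup{(i)} If $F$ is smooth of level one, then
$$
F([x,y])\ll\max\{y,y^{-1}\}^{1/2}\sum_{\deg D\le2}\|DF\|.
$$
\textup{(ii)} If $\phi\in\pi_f$, then $\Tr|\phi|^2\ll_\epsilon(p\mu_f)^\epsilon\,\Sob_3(\phi)^2$ everywhere on $G$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $h\in G$ that move $i$ by hyperbolic distance less than $\log2$. Since $\dim G=3$, Sobolev's inequality gives
$$
|F(z)|^2\ll\sum_{\deg D\le2}\int_\Omega|DF(zh)|^2\,dh
$$
for every smooth $F$ and every $z$, with an absolute constant. Let $z=[x,y]k_0$ with $y\ge\sqrt3/2$. Every point $[\xi,t]k$ of $z\Omega$ has $|\xi-x|\le y$ and $y/2\le t\le2y$. Apply the inequality at each point $\gamma z$ in the definition of the trace, and use periodicity in $\xi$. For $F$ of any level, this gives
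\begin{equation}\label{local}
\Tr|F|^2(z)\ll y\sum_{\deg D\le2}\int_K\int_{y/2}^{2y}\int_0^1\Tr|DF|^2([\xi,t]k)\,d\xi\,\frac{dt}{t^2}\,dk.
\end{equation}

For (i), move $x+iy$ into the standard fundamental domain of $SL_2(\Z)$. Its new height lies between $\sqrt3/2$ and $\max\{y,y^{-1}\}$. The region $0\le\xi\le1$, $t\ge\sqrt3/4$ is covered by finitely many fundamental domains, so the triple integral in \eqref{local} is $O(\|DF\|^2)$.

For (ii) we may again assume $y\ge\sqrt3/2$, because $\Tr|\phi|^2$ has level one. Take $F=\phi$ in \eqref{local}, fix $D$ and $k$, and let $\phi'\in\pi_f$ be the right translate of $D\phi$ by $k$. By \eqref{AL1}, $|\phi'|\circ w_p=|\phi'|$. So Lemma \ref{cusps}, Parseval's identity and the substitution $v=nt/d$ give
\begin{align*}
\int_{y/2}^{2y}C(\Tr|\phi'|^2;t)\,\frac{dt}t&\le\sum_{d\mid p}\sum_{n\ne0}\frac{\lambda_f(|n|)^2}{|n|}\int_{y/2}^{2y}\left|W_{\phi'}\left(\frac{nt}d\right)\right|^2\frac{dt}t\\
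&=\sum_{d\mid p}\int_{\R^\times}|W_{\phi'}(v)|^2\sum_{\frac{d|v|}{2y}\le n\le\frac{2d|v|}y}\frac{\lambda_f(n)^2}n\,\frac{dv}{|v|}.
\end{align*}
The innermost sum runs over an interval $[X/4,X]$ with $X\le3p|v|$. By \eqref{RS} it is $O((p\mu_f)^\epsilon(1+v^2))$. By (K3), the whole expression is therefore
$$
\ll(p\mu_f)^\epsilon\left(\|W_{\phi'}\|^2+\|W_{X_+\phi'}\|^2\right)\ll(p\mu_f)^\epsilon\,\Sob_3(\phi)^2.
$$
The last step uses (K1) and the fact that $k^{-1}X_+k$ is a combination of $X_+,X_-,X_0$ with bounded coefficients. Since $y/t^2\le2/t$ in \eqref{local}, this proves (ii).
\end{proof}

\section{Correlations and amplification}\label{correlations}

In this section $\phi\in\pi_f$ and $\psi\in\pi_g$ are arbitrary. By Lemma \ref{sobolev}(ii), applied to $f$ and to $g$, it is enough to prove Theorem \ref{trace} in the following rescaled form: if
\begin{equation}\label{normal}
\Tr|\phi|^2\le1\quad\text{and}\quad\Tr|\psi|^2\le1\quad\text{everywhere},
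\end{equation}
then $B:=\|\Phi\|\ll_\epsilon(q\mu_f)^\epsilon q^{-\delta}$.

By \eqref{commute} we have $\Tr|\phi_q|^2=\Tr_q\big((\Tr_p|\phi|^2)_q\big)\le1$, and likewise $\Tr|\psi_p|^2\le1$. Integrating gives $\|\phi\|\le1$ and $\|\psi_p\|\le1$, and Cauchy--Schwarz gives
$$
|\Phi|\le1\quad\text{everywhere}.
$$
By multiplicity one, $\lambda_f(n)\ne\lambda_g(n)$ for some $n$ prime to $pq$. Since $T_n$ is self-adjoint,
\begin{equation}\label{meanzero}
\ip\Phi1=\ip{\phi_q}{\psi_p}=0.
\end{equation}
Put $u=\phi_q\overline\Phi$, a bounded function of level $pq$. Since $\Tr$ is an orthogonal projection,
\begin{equation}\label{self}
B^2=\ip{\phi_q\overline{\psi_p}}\Phi=\ip u{\psi_p}.
\end{equation}

\begin{lemma}\label{corr}
If $(m,pq)=1$, then
$$
|\ip{u_m}u|\le\tau(m)^2m^{\theta-1/2}\,|\ip{\phi_m}\phi|\,B^2+4q^{\theta-1/2}B.
$$
\end{lemma}

\begin{proof}
Put $F=\Tr_p(\phi_m\overline\phi)$ and $H=\Phi_m\overline\Phi$. Both have level $m$. We regroup the four factors in $\ip{u_m}u$. As the level of $H$ is prime to $p$, we may then insert $\Tr_p$, and \eqref{commute} gives
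$$
\ip{u_m}u=\ip{(\phi_m\overline\phi)_q}H=\ip{F_q}H.
$$
By Cauchy--Schwarz, \eqref{commute} and \eqref{normal},
$$
|F|^2\le(\Tr_p|\phi|^2)_m\cdot\Tr_p|\phi|^2\le1.
$$
Also $\|H\|\le B$, because $|\Phi_m|\le1$. So Lemma \ref{mixing}, for dilation by $q$ in level $m$, gives
$$
|\ip{F_q}H|\le|\ip F1|\,|\ip H1|+4q^{\theta-1/2}B.
$$
Here $\ip F1=\ip{\phi_m}\phi$ and $\ip H1=\ip{\Phi_m}\Phi$. By Lemma \ref{mixing} in level one and \eqref{meanzero}, we have $|\ip{\Phi_m}\Phi|\le\tau(m)^2m^{\theta-1/2}B^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Put
$$
L=q^{\frac{1-2\theta}{7-6\theta}},\qquad Z=(q\mu_f)^\epsilon.
$$
Since $B\le1$, we may assume that $q$ is large in terms of $\epsilon$. Let $\mathcal L$ be the set of primes $\ell\in(L,2L]$ with $\ell\nmid pq$ and $|\lambda_f(\ell)|\le Z$. By \eqref{RS} we have $\sum_{n\le2L}\lambda_f(n)^2\ll ZL$, so the last condition excludes only $O(L/Z)$ primes. Hence $|\mathcal L|\gg L/\log L$.

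Suppose $n$ is a product of at most four primes of $\mathcal L$, counted with multiplicity. For every $m\mid n$ we have $\tau(m)\ll1$ and $\nu(m)\asymp m$, and the Hecke relations give $\lambda_f(m)\ll Z^4$. Thus $\ip{\phi_m}\phi\ll Z^4m^{-1/2}$ by \eqref{DtoT}. Now \eqref{TtoD} and Lemma \ref{corr} give
\begin{equation}\label{Tn}
\ip{T_nu}u\ll Z^4n^{\theta-1/2}B^2+n^{1/2}q^{\theta-1/2}B.
\end{equation}

For each $\ell\in\mathcal L$ we have $\lambda_g(\ell)^2-\lambda_g(\ell^2)=1$. So we can choose $r_\ell\in\{\ell,\ell^2\}$ and $\alpha_\ell=\pm1$ with $\alpha_\ell\lambda_g(r_\ell)\ge\frac12$. The amplifier
$$
\mathcal A=\sum_{\ell\in\mathcal L}\alpha_\ell T_{r_\ell}
$$
is self-adjoint, and $\psi_p$ is an eigenfunction of it with eigenvalue at least $\frac12|\mathcal L|$. By \eqref{self} and Cauchy--Schwarz,
\begin{equation}\label{CS}
\tfrac12|\mathcal L|B^2\le\ip u{\mathcal A\psi_p}=\ip{\mathcal Au}{\psi_p}\le\|\mathcal Au\|.
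\end{equation}
On the other hand,
$$
\mathcal A^2=\sum_{\ell\ne\ell'}\alpha_\ell\alpha_{\ell'}T_{r_\ell r_{\ell'}}+\sum_\ell\sum_{d\mid r_\ell}T_{d^2}.
$$
Every index here is at most $16L^4$, and \eqref{Tn} applies to it. The first sum has $O(L^2)$ terms, each with index greater than $L^2$. The second has $O(L)$ terms. Therefore
$$
\|\mathcal Au\|^2=\ip{\mathcal A^2u}u\ll Z^4L^{1+2\theta}B^2+L^4q^{\theta-1/2}B.
$$
Our choice of $L$ makes $L^{2\theta-1}=q^{-2\delta}$ and $L^2q^{\theta-1/2}=q^{-3\delta}$. Squaring \eqref{CS}, we obtain
$$
B^4\ll(\log q)^2\left(Z^4q^{-2\delta}B^2+q^{-3\delta}B\right).
$$
Whichever term on the right is larger, it follows that $B\ll Z^2q^{-\delta}\log q$. As $\epsilon$ is arbitrary, this is the required bound.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

It remains to prove Proposition \ref{mainprop}. Take $\phi$ and $\psi$ as in \eqref{choice}. Differentiation on the right commutes with traces and dilations. So for $\deg D\le2$, the Leibniz rule writes $D\Phi$ as a sum of at most four functions
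$$
\Tr\big((D_1\phi)_q\overline{(D_2\psi)_p}\big),\qquad\deg D_1+\deg D_2\le2.
$$
Theorem \ref{trace} applies to each of them. With \eqref{bump}, it gives
$$
\|D\Phi\|\ll(q\mu_f\mu_g)^\epsilon q^{-\delta}\,\Sob_5(\phi)\Sob_5(\psi)\ll(\mu_f\mu_g)^{11}\|U\|_{C^{10}}\,q^{-\delta+\epsilon}.
$$
By Lemma \ref{constant} and Lemma \ref{sobolev}(i),
$$
S(N)\ll N\sup_x\left|\Phi\left(\left[x,\frac{pq}N\right]\right)\right|\ll\sqrt{Npq}\left(1+\frac N{pq}\right)\sum_{\deg D\le2}\|D\Phi\|.
$$
These two estimates give Proposition \ref{mainprop}, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{AKKLLY} K. Aggarwal, S. Kumar, C.-H. Kwan, W. H. Leung, J. Li and M. P. Young, \emph{Level aspect subconvexity for $GL(2)\times GL(2)$ $L$-functions}, arXiv:2412.12410.

\bibitem{AL} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

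\bibitem{BH} V. Blomer and G. Harcos, \emph{The spectral decomposition of shifted convolution sums}, Duke Math. J. \textbf{144} (2008), 321--339.

\bibitem{CPS} J. W. Cogdell and I. Piatetski-Shapiro, \emph{The arithmetic and spectral analysis of Poincar\'e series}, Academic Press, 1990.

\bibitem{DFI94} W. Duke, J. B. Friedlander and H. Iwaniec, \emph{Bounds for automorphic $L$-functions. II}, Invent. Math. \textbf{115} (1994), 219--239.

\bibitem{DFI02} W. Duke, J. B. Friedlander and H. Iwaniec, \emph{The subconvexity problem for Artin $L$-functions}, Invent. Math. \textbf{149} (2002), 489--577.

\bibitem{GJ78} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem{GJ79} S. Gelbart and H. Jacquet, \emph{Forms of $GL(2)$ from the analytic point of view}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 213--251.

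\bibitem{HaM} G. Harcos and P. Michel, \emph{The subconvexity problem for Rankin--Selberg $L$-functions and equidistribution of Heegner points. II}, Invent. Math. \textbf{163} (2006), 581--655.

\bibitem{HoM} R. Holowinsky and R. Munshi, \emph{Level aspect subconvexity for Rankin--Selberg $L$-functions}, arXiv:1203.1300.

\bibitem{HMN} Y. Hu, P. Michel and P. Nelson, \emph{The subconvexity problem for Rankin--Selberg and triple product $L$-functions}, arXiv:2207.14449.

\bibitem{HY} P. Humphries and L. Yang, \emph{Rankin--Selberg subconvexity via spectral reciprocity}, arXiv:2606.11451.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{KS} H. H. Kim, \emph{Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$}, with Appendix 2 by H. H. Kim and P. Sarnak, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

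\bibitem{KMV} E. Kowalski, P. Michel and J. VanderKam, \emph{Rankin--Selberg $L$-functions in the level aspect}, Duke Math. J. \textbf{114} (2002), 123--191.

\bibitem{Miao} X. Miao, \emph{Spectral reciprocity and hybrid subconvexity bound for triple product $L$-functions}, arXiv:2501.04022.

\bibitem{Mi} P. Michel, \emph{The subconvexity problem for Rankin--Selberg $L$-functions and equidistribution of Heegner points}, Ann. of Math. (2) \textbf{160} (2004), 185--236.

\bibitem{MV} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $GL_2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 171--271.

\bibitem{Ne} P. D. Nelson, \emph{Equidistribution of cusp forms in the level aspect}, Duke Math. J. \textbf{160} (2011), 467--501.

\bibitem{Raju} C. Raju, \emph{Sub-convexity problem for Rankin--Selberg $L$-functions}, arXiv:1807.11092.

\bibitem{Sh} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.

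\bibitem{Ve} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. (2) \textbf{172} (2010), 989--1094.

\bibitem{Ye} Z. Ye, \emph{The second moment of Rankin--Selberg $L$-function and hybrid subconvexity bound}, arXiv:1404.2336.

\bibitem{Za} R. Zacharias, \emph{Periods and reciprocity II}, arXiv:1912.01512.

\end{thebibliography}

\end{document}
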